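\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.75,vscale=0.8]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{nntheorem}{Theorem}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Top}{\mathrm{top}}
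\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\from}{\colon}

\begin{document}

\title{Topological group cohomology and compact dual symmetric spaces without Chern-Weil theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 For a semi-simple Lie group $G$ with maximal compact subgroup $K$, a theorem of Wockel identifies the characteristic morphisms in the topological group cohomology of $G$ with the pull-back along the classifying map $G_u/K\to BK$ of the compact dual. We give a short proof that needs no lattices, no Chern-Weil theory and no knowledge of the cohomology of $BK$. The two classes to be compared give cohomologous invariant forms on $(G\times G_u)/K$, and the theorem follows by restricting these forms to the diagonal of the complexified Lie algebra.
\end{abstract}

\tableofcontents

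\section*{Introduction}

The topological group cohomology $H^n(G;A)$ of Segal and Mitchison \cite{Segal} contains two classical invariants of a Lie group $G$. For discrete coefficients it is the cohomology of the classifying space $BG$. For coefficients in a quasi-complete locally convex space $\fa$ it is the cohomology of continuous cochains. If $j\from\Gamma\to\fa$ is the inclusion of a discrete subgroup, then both occur in the exact sequence
\[
 \cdots\to H^n(G;\Gamma)\xrightarrow{\ \varepsilon^n\ }H^n(G;\fa)\to H^n(G;\fa/\Gamma)\to H^{n+1}(G;\Gamma)\to\cdots .
\]
Computations with torus coefficients therefore depend on the \emph{characteristic morphisms} $\varepsilon^n$. For semi-simple $G$, Wockel \cite[Theorem 5.1]{Wockel} expressed them through a maximal compact subgroup $K$, the compact dual $G_u/K$ of $G/K$ and a classifying map $f\from G_u/K\to BK$ of the bundle $G_u\to G_u/K$. The aim of this paper is a simpler proof of his result.

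\medskip

The sections are arranged as follows. Section \ref{sec:recap} fixes the model for $H^n(G;A)$. Section \ref{sec:forms} recalls, with proofs, how a class in $H^n(G;\fa)$ gives a class of invariant forms on each $G$-manifold over $G/K$. In Section \ref{sec:bundles} we show that on a principal $G$-bundle the class obtained from $\varepsilon^n(c)$ is the pull-back of the characteristic class defined by $c$. Section \ref{sec:semisimple} applies this to the bundle $(G\times G_u)/K\to G_u/K$ and obtains Wockel's theorem.

\begin{nntheorem}
 Let $G$ be a semi-simple Lie group acting trivially on $\fa$, and let $\Gamma\leq\fa$ be discrete. For each $n$ there is a commutative diagram
 \[
  \xymatrix{
  H^n(G;\Gamma)\ar[rr]^{\varepsilon^n}\ar[d]^{\cong}&&H^n(G;\fa)\ar[d]^{\cong}\\
  H^n_{\Top}(BK;\Gamma)\ar[r]^{j_*}&H^n_{\Top}(BK;\fa)\ar[r]^-{f^*}&H^n_{\Top}(G_u/K;\fa).}
 \]
\end{nntheorem}

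The vertical isomorphisms are the standard ones, up to a sign that Theorem \ref{thm:main} makes explicit. Section \ref{sec:examples}, which is not part of the proof, uses $\SL_2(\R)$ to explain two differences from the formulation of \cite[Theorem 5.1]{Wockel}. One is this sign. The other is that $H^n(G;A)$ is represented there by locally smooth cochains. We work with the Segal-Mitchison groups themselves, because cochains with no regularity away from the identity do not compute them (Example \ref{ex:loc}).

\medskip

We now compare the argument with earlier work. The proof in \cite{Wockel} uses Borel's theorem on the existence of cocompact lattices \cite{Borel}, the injectivity of the restriction to such a lattice, Dupont's formula for characteristic classes of flat bundles \cite{Dupont76}, the description of $H^*_{\Top}(BK;\R)$ by invariant polynomials, and a comparison of Chern-Weil homomorphisms. For real coefficients and groups with finite centre and without compact factors, Hartnick and Ott \cite[Proposition 2.2]{HO} had obtained the statement up to sign. They also use a cocompact lattice and invariant polynomials, in a generalisation of Hirzebruch's proportionality principle (see also \cite{KO}). None of these tools occurs below. We use de Rham's theorem and the classical results that are needed anyway to define the vertical arrows.

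The individual ingredients are known. The description of $\varepsilon^n$ as an edge map of the simplicial de Rham complex goes back to Bott \cite{Bott} and Bott, Shulman and Stasheff \cite{BSS}; see also \cite[Section 4.1]{HO}. Section \ref{sec:forms} is van Est's argument \cite{vanEst}, in the form for proper actions due to Crainic \cite{Crainic} (see also Piazza and Posthuma \cite[Section 2.2]{PP}). Proposition \ref{prop:bundle} combines these two. It is close in spirit to Nariman's recent description of continuous cohomology by a local system on $BG$ \cite{Nariman}. The passage between real forms is Weyl's unitary trick. The step that we have not found elsewhere is to apply this trick on $(G\times G_u)/K$ and restrict to the diagonal.

\section{A recap of the simplicial model}\label{sec:recap}

This section collects the conventions and the standard facts on sheaf cohomology that we use. Throughout, $G$ is a finite-dimensional Lie group with finitely many components and $\iota\from K\to G$ is the inclusion of a maximal compact subgroup. Then $G/K$ is diffeomorphic to a Euclidean space \cite[Theorem XV.3.1]{Hochschild}, so $B\iota\from BK\to BG$ is a homotopy equivalence.

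We fix a quasi-complete locally convex space $\fa$, a discrete abelian group $\Gamma$ and a homomorphism $j\from\Gamma\to\fa$, for instance the inclusion of a discrete subgroup. Both are trivial $G$-modules. We write $\fa^\delta$ for $\fa$ with the discrete topology and $\Omega^q(M)$ for the $\fa$-valued $q$-forms on a manifold $M$, with the $C^\infty$-topology. Quasi-completeness allows us to integrate compactly supported continuous $\fa$-valued functions. Hence averaging and the Poincar\'e Lemma work by the usual formulas. Principal bundles are turned into left $G$-spaces by $g.e:=eg^{-1}$.

For a $G$-manifold $M$, let $M_\bullet$ be the simplicial manifold
\[
 M_p:=(G^{p+1}\times M)/G,
\]
where $G$ acts diagonally and the faces omit a factor $G$. Its fat realisation is $\|M_\bullet\|=(EG\times M)/G$. For a point we obtain the nerve $BG_\bullet:=\pt_\bullet$, with realisation $BG$. For a topological abelian group $A$, let $\underline A$ denote the sheaf of continuous $A$-valued functions. Our model for the topological group cohomology is
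\[
 H^n(G;A)=H^n(BG_\bullet;\underline A),
\]
and $\varepsilon^n$ is induced by $\underline\Gamma\to\underline\fa$. This model is isomorphic to the one of Segal and Mitchison, naturally in $A$ \cite[Corollary IV.7]{WW}. (That comparison rests on the softness of $\underline A$ for contractible $A$ and does not involve locally continuous cochains.)

The following holds for each simplicial manifold $Y_\bullet$.
\begin{enumerate}
 \item\label{it:soft} If $\mathcal F\to\mathcal F^\bullet$ is a resolution by sheaves on $Y_\bullet$ that are soft on each $Y_p$, then the double complex $\mathcal F^q(Y_p)$ computes $H^n(Y_\bullet;\mathcal F)$, naturally in all data \cite[5.2.3]{Deligne}. We always use the total differential $\delta+(-1)^pd$, where $\delta$ is the alternating sum of the pull-backs along the faces.
 \item\label{it:const} For discrete $A$ there is an isomorphism $H^n(Y_\bullet;\underline A)\cong H^n_{\Top}(\|Y_\bullet\|;A)$ with singular cohomology. It is natural in $Y_\bullet$ and $A$, and it is the usual one if $Y_\bullet$ is constant. This is \ref{it:soft} for the sheaves of singular cochains, together with \cite[Proposition 5.15]{Dupont78}.
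\end{enumerate}
By \ref{it:const} we identify $H^n(G;\Gamma)$ with $H^n_{\Top}(BG;\Gamma)$. Since $\underline\fa$ is soft, \ref{it:soft} identifies $H^n(G;\fa)$ with the cohomology of the complex $C(G^{\bullet+1},\fa)^G$ of continuous cochains.

\section{The relation to invariant forms}\label{sec:forms}

We next recall the van Est map. For a $G$-manifold $M$, consider the double complex of continuous equivariant maps
\[
 V^{p,q}(M):=C(G^{p+1},\Omega^q(M))^G .
\]
It is contravariant in $M$, and $H^n(V(\pt))=H^n(G;\fa)$. The complex $\Omega^\bullet(M)^G$ of invariant forms sits in $V^{0,\bullet}(M)$ as the constant maps.

\begin{lemma}\label{lem:vanEst}
 If there is a smooth equivariant map $\rho\from M\to G/K$, then $\Omega^\bullet(M)^G\to V(M)$ is a quasi-isomorphism. Moreover, $V(\pt)\to V(G/K)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
 Fix a left Haar measure and choose $\chi\in C_c^\infty(G/K,\R)$ with $\int_G\chi(g^{-1}K)\,dg=1$. The functions $\chi_g(m):=\chi(g^{-1}\rho(m))$ on $M$ satisfy $a.\chi_g=\chi_{ag}$ and $\int_G\chi_g\,dg=1$. As $K$ is compact, they vanish on a given compact subset of $M$ for all $g$ outside a compact set. So
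 \[
  (hF)(g_1,\dots,g_p):=\int_G\chi_g\cdot F(g,g_1,\dots,g_p)\,dg
 \]
 defines maps $h\from V^{p,q}(M)\to V^{p-1,q}(M)$, where $V^{-1,q}(M):=\Omega^q(M)^G$. They satisfy $h\delta+\delta h=\op{id}$. Thus the augmented rows are exact, which gives the first claim.

 Setting the first variable equal to $1$ identifies the column $V^{p,\bullet}(G/K)$ with $C(G^p,\Omega^\bullet(G/K))$. The homotopy operator of the Poincar\'e Lemma on $G/K$ is continuous, so this column is a resolution of $C(G^p,\fa)\cong V^{p,0}(\pt)$. This gives the second claim.
\end{proof}

\begin{definition}
 For $M$ as in Lemma \ref{lem:vanEst}, the \emph{van Est map} is the composition
 \[
  \Phi_M\from H^n(G;\fa)=H^n(V(\pt))\to H^n(V(M))\cong H^n(\Omega^\bullet(M)^G).
 \]
\end{definition}

By the lemma $\Phi_{G/K}$ is an isomorphism, and the naturality of $V$ gives
\begin{equation}\label{eq:natural}
 \Phi_M=\rho^*\circ\Phi_{G/K}.
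\end{equation}

\begin{remark}\label{rem:CE}
 We use two classical facts from \cite{CE}. Let $L$ be a Lie group that contains $K$, with Lie algebra $\fl$. First, evaluation at the base point identifies $\Omega^\bullet(L/K)^L$ with the relative Chevalley-Eilenberg complex
 \[
  C^\bullet_{\CE}((\fl,K),\fa):=\op{Hom}(\Lambda^\bullet(\fl/\fk),\fa)^K,
 \]
 whose cohomology is denoted $H^n_{\Lie}((\fl,K);\fa)$. Second, if $L$ is compact and connected, then the inclusion of the invariant forms induces an isomorphism
 \[
  \nu^n\from H^n_{\Lie}((\fl,K);\fa)\to H^n_{\Top}(L/K;\fa).
 \]
 Both follow from the case of real coefficients by tensoring with $\fa$.
\end{remark}

\begin{remark}\label{rem:D}
 The isomorphism $\Phi_{G/K}\from H^n(G;\fa)\to H^n_{\Lie}((\fg,K);\fa)$ is given by differentiation of cocycles, as in \cite{Wockel}. We check this only to fix the sign. Put $X:=G/K$. For a smooth $\fa$-valued function $F(x_0,\dots,x_q)$ on $X^{q+1}$, define $DF\in\Omega^q(X)$ by
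 \[
  (DF)_x(v_1,\dots,v_q):=\sum_{\sigma\in S_q}\op{sgn}(\sigma)\,\partial_1(v_{\sigma(1)})\cdots\partial_q(v_{\sigma(q)})F(x,\dots,x).
 \]
 Then $D(f_0\otimes\dots\otimes f_q)=f_0\,df_1\wedge\dots\wedge df_q$. This implies $D\delta=dD$, since both sides depend only on finite jets.

 Now let $F$ be a smooth invariant $n$-cocycle on $X$ with pull-back $\widetilde F$ to $G^{n+1}$. For $0\leq p<n$ set $F_p(g_0,\dots,g_p):=D\big(F(g_0K,\dots,g_pK,\,\cdot\,)\big)$, an element of $\Omega^{n-1-p}(X)$. The cocycle identity gives
 \[
  dF_0=DF,\qquad \delta F_{p-1}=(-1)^pdF_p\quad(0<p<n),\qquad \delta F_{n-1}=(-1)^n\widetilde F .
 \]
 So $\sum_p(-1)^pF_p$ has total differential $DF-\widetilde F$ in $V(X)$, and $\Phi_X[\widetilde F]=[DF]$.
\end{remark}

\section{The characteristic morphisms and principal bundles}\label{sec:bundles}

On the total space of a principal bundle, the van Est map turns $\varepsilon^n$ into the inclusion of the basic forms into the invariant ones. The precise statement is as follows.

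\begin{proposition}\label{prop:bundle}
 Let $\pi\from E\to B$ be a smooth principal $G$-bundle with classifying map $\varphi\from B\to BG$ and with a smooth equivariant map $E\to G/K$. Let $c\in H^n(G;\Gamma)$, and let $\beta\in\Omega^n(B)$ be a closed form that represents $\varphi^*j_*c\in H^n_{\Top}(B;\fa)$. Then
 \[
  \Phi_E(\varepsilon^nc)=[\pi^*\beta]\quad\text{in } H^n(\Omega^\bullet(E)^G).
 \]
\end{proposition}

\begin{proof}
 For a $G$-manifold $M$ put $W^{p,q}(M):=\Omega^q(M_p)$. The sheaves $\Omega^\bullet$ form a soft resolution of $\underline{\fa^\delta}$. By Section \ref{sec:recap}, the double complex $W(M)$ therefore computes $H^n_{\Top}((EG\times M)/G;\fa)$. Pulling back a form on $M_p$ along the maps $m\mapsto[g_0,\dots,g_p,m]$ defines a morphism of double complexes $r\from W(M)\to V(M)$, natural in $M$. We follow the class $j_*c\in H^n_{\Top}(BG;\fa)$ around the commutative square
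 \[
  \xymatrix{
  H^n(W(\pt))\ar[r]\ar[d]_{r}&H^n(W(E))\ar[d]^{r}\\
  H^n(V(\pt))\ar[r]&H^n(V(E)).}
 \]

 On the left, $r$ keeps the functions and kills the forms of positive degree. It is thus induced by a morphism from the resolution $\Omega^\bullet$ of $\underline{\fa^\delta}$ to the one-term resolution of $\underline\fa$ that extends $\underline{\fa^\delta}\to\underline\fa$. So the left arrow maps $j_*c$ to $\varepsilon^nc$.

 The top arrow is the pull-back along $(EG\times E)/G\to BG$. This map is homotopic to the composition
 \[
  (EG\times E)/G\to B\xrightarrow{\ \varphi\ }BG,
 \]
 because both classify the principal bundle $EG\times E\to(EG\times E)/G$. The map to $B$ comes from the simplicial map $E_\bullet\to B$, $[g_0,\dots,g_p,e]\mapsto\pi(e)$. So the top arrow maps $j_*c$ to the class of $\pi^*\beta\in\Omega^n(E)=W^{0,n}(E)$.

 On the right, $r(\pi^*\beta)$ is the constant map with value $\pi^*\beta$. Hence $\varepsilon^nc$ and $[\pi^*\beta]$ have the same image in $H^n(V(E))$, which is the assertion.
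\end{proof}

\section{Semi-simple Lie groups and their compact duals}\label{sec:semisimple}

We now add the assumptions of \cite[Section 5]{Wockel}. The Lie algebra $\fg$ is semi-simple with Cartan decomposition $\fg=\fk\oplus\fp$, and $(G_u,K)$ is the dual pair. This means that $G_u$ is a compact connected Lie group with Lie algebra $\fg_u=\fk\oplus i\fp\subseteq\fg_\bC$ which contains $K$, compatibly with the inclusion of $\fk$ and with the adjoint action of $K$ on $\fg_\bC$. Groups that have no such dual pair are treated in Remark \ref{rem:general}.

Since $[\fp,\fp]\subseteq\fk$, the relative Chevalley-Eilenberg complexes of $(\fg,K)$ and $(\fg_u,K)$ have zero differential. So we have an isomorphism
\[
 \mu^n\from H^n_{\Lie}((\fg,K);\fa)\to H^n_{\Lie}((\fg_u,K);\fa),\qquad
 (\mu^n\omega)(iv_1,\dots,iv_n):=\omega(v_1,\dots,v_n)\quad(v_k\in\fp).
\]

\begin{theorem}\label{thm:main}
 Let $f\from G_u/K\to BK$ classify the principal $K$-bundle $G_u\to G_u/K$, and put
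 \[
  \psi^n:=(-1)^{\lfloor n/2\rfloor}\,\nu^n\circ\mu^n\circ\Phi_{G/K}.
 \]
 Then the diagram
 \[
  \xymatrix{
  H^n(G;\Gamma)\ar[rr]^{\varepsilon^n}\ar[d]_{B\iota^*}&&H^n(G;\fa)\ar[d]^{\psi^n}\\
  H^n_{\Top}(BK;\Gamma)\ar[r]^{j_*}&H^n_{\Top}(BK;\fa)\ar[r]^-{f^*}&H^n_{\Top}(G_u/K;\fa)}
 \]
 commutes, and its vertical arrows are isomorphisms. For odd $n$ both $\varepsilon^n$ and $f^*\circ j_*$ vanish.
\end{theorem}

\begin{proof}
 We already know that $B\iota^*$, $\Phi_{G/K}$, $\mu^n$ and $\nu^n$ are isomorphisms. Given $c\in H^n(G;\Gamma)$, choose closed invariant forms $\omega\in\Omega^n(G/K)^G$ and $\beta\in\Omega^n(G_u/K)^{G_u}$ that represent $\Phi_{G/K}(\varepsilon^nc)$ and $f^*j_*B\iota^*c$, respectively.

 Embed $K$ diagonally into $G\times G_u$ and consider the two projections
 \[
  G/K\xleftarrow{\ \rho\ }E:=(G\times G_u)/K\xrightarrow{\ \pi\ }G_u/K .
 \]
 Here $\pi$ is the principal $G$-bundle obtained from $G_u\to G_u/K$ by extending the structure group, so it is classified by $B\iota\circ f$. By \eqref{eq:natural} and Proposition \ref{prop:bundle}, both $\rho^*\omega$ and $\pi^*\beta$ represent $\Phi_E(\varepsilon^nc)$. Hence
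 \begin{equation}\label{eq:eta}
  \rho^*\omega-\pi^*\beta=d\eta\quad\text{for some }\eta\in\Omega^{n-1}(E)^G .
 \end{equation}
 The left hand side is also $G_u$-invariant. After averaging over $G_u$ we may therefore assume that $\eta$ is invariant under $G\times G_u$. Then \eqref{eq:eta} is an identity in $C^\bullet_{\CE}((\fg\oplus\fg_u,K),\fa)$, with $\rho^*$ and $\pi^*$ induced by the projections onto the summands.

 Both summands have the complexification $\fg_\bC$. Extend the cochains in \eqref{eq:eta} complex multilinearly to $\fg_\bC\oplus\fg_\bC$ and pull them back along the diagonal
 \[
  \Delta\from\fg_u\to\fg_\bC\oplus\fg_\bC,\quad x\mapsto(x,x).
 \]
 This is a $K$-equivariant morphism of Lie algebras that maps $\fk$ to the diagonal copy of $\fk$. So $\Delta^*$ commutes with $d$ and preserves relative cochains, and we obtain
 \begin{equation}\label{eq:diagonal}
  \omega_\bC|_{\fg_u}-\beta=d(\Delta^*\eta_\bC)\quad\text{in }C^n_{\CE}((\fg_u,K),\fa_\bC).
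 \end{equation}
 The differential of this complex is zero and $\omega_\bC|_{\fg_u}=i^n\mu^n\omega$. Thus
 \[
  \beta=i^n\mu^n\omega .
 \]
 For even $n$ this is the commutativity of the diagram. For odd $n$ one side takes values in $\fa$ and the other in $i\fa$, so $\beta$ and $\omega$ both vanish.
\end{proof}

\begin{remark}\label{rem:general}
 For a connected semi-simple group $G$ that is not linear, the dual pair need not exist in the above sense. There is still a compact real form $\fg_u$ of $\fg_\bC$ that contains $\fk$, and the theorem of the introduction extends to all such $G$ as follows.
 \begin{enumerate}
  \item If the centre is infinite, then $\fk$ is smaller than the compact part of a Cartan decomposition. Suppose first that $K$ embeds into a compact connected group $G_u$ with Lie algebra $\fg_u$. The derivation of \eqref{eq:diagonal} did not use $\fp$, so it remains valid. The map $\omega\mapsto\omega_\bC|_{\fg_u}$ induces an isomorphism $T_1+iT_2$ of the complexified cohomologies, where
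  \[
   T_1,T_2\from H^n_{\Lie}((\fg,K);\R)\to H^n_{\Lie}((\fg_u,K);\R)
  \]
  are real linear maps. After tensoring them with $\fa$, \eqref{eq:diagonal} says that $T_1[\omega]=[\beta]$ and $T_2[\omega]=0$. The polynomial $\det(T_1+tT_2)$ does not vanish at $t=i$, so it does not vanish at some real $t$. For this $t$, the isomorphism $\nu^n\circ(T_1+tT_2)\circ\Phi_{G/K}$ makes the diagram commute.
  \item In general, let $Z$ be the intersection of $K$ with the centre of $G$. It is finite, and the maximal compact subgroup $K/Z$ of $G/Z$ embeds into the adjoint group $G_u$ of $\fg_u$. As $BZ$ is rationally acyclic, $H^n_{\Top}(B(K/Z);\fa)\to H^n_{\Top}(BK;\fa)$ is an isomorphism. It gives a meaning to $f^*$ with target $H^n_{\Top}(G_u/(K/Z);\fa)$. The morphisms $\varepsilon^n$ and $\Phi_{G/K}$ are compatible with pull-back along $G\to G/Z$, and $j$ factors through $\fa^\delta$. So the statement for $G$ and $\Gamma$ follows from the one for $G/Z$ and $\fa^\delta$.
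 \end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

Both examples concern $G=\SL_2(\R)$ with $\Gamma=\Z$ and $\fa=\R$. Here $K=\op{SO}_2$, and $G_u=\op{SU}_2\to G_u/K=S^2$ is the Hopf bundle.

\begin{example}[the sign]
 The Euler class of the Hopf bundle is non-zero, so $\varepsilon^2\from\Z\to\R$ is injective by Theorem \ref{thm:main}. With the normalisations of Section \ref{sec:recap} and Remark \ref{rem:D}, the sign in $\psi^2$ can therefore not be omitted. In terms of Chern-Weil theory it comes from $[iv,iw]=-[v,w]$ for $v,w\in\fp$, which says that $G/K$ and $G_u/K$ have opposite curvature. The resulting factor $(-1)^m$ in degree $2m$ is not displayed in \cite[Theorem 5.1]{Wockel} and has to be absorbed into the map $\mu^{2m}$ there.
\end{example}

\begin{example}[locally smooth cochains]\label{ex:loc}
 We have $H^4(G;\R)\cong H^4_{\Top}(S^2;\R)=0$. We construct a real inhomogeneous $4$-cocycle on $G$ that vanishes near the identity, but is not the coboundary of any cochain that is continuous near the identity. So the identification of $H^n(G;\R)$ with the locally continuous or locally smooth cohomology, which \cite{Wockel} takes from \cite{FW,WW}, fails if the cochains are arbitrary away from the identity. The theorem cannot hold for those groups.

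 Choose a section $\sigma\from G\to\widetilde G$ of the universal covering that is continuous near $1$, with $\sigma(1)=1$. The cocycle $e(g,h):=\sigma(g)\sigma(h)\sigma(gh)^{-1}\in\pi_1(G)=\Z$ vanishes near $(1,1)$. On $K\cong\R/\Z$ it equals $\delta\lambda$, where $\lambda:=\sigma|_K\from K\to\R$.

 Next choose algebraically independent $t_1,t_2\in(0,1)$ and derivations $\partial_1,\partial_2$ of the field $\R$ with $\partial_kt_l=\delta_{kl}$. Then $c_k(g):=(\partial_kg)g^{-1}$ is a $1$-cocycle for the conjugation action on matrices. Hence
 \[
  u(g,h):=\op{tr}\big(c_1(g)\,g\,c_2(h)\,g^{-1}\big)
 \]
 is a real $2$-cocycle. Write the elements of $K$ as $g=s+tJ$ with $J^2=-1$ and $s^2+t^2=1$. Then $c_k(g)=\phi_k(g)J$ for the homomorphisms $\phi_k(g)=s\,\partial_kt-t\,\partial_ks$, and $u|_K=-2\,\phi_1\cup\phi_2$. For $s\neq0$ we have $\phi_k(g)=\partial_kt/s$. So the bi-additive map $\alpha(y,z):=\phi_1(y)\phi_2(z)-\phi_1(z)\phi_2(y)$ on $K$ is non-zero.

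 The cocycle $e\cup u$ vanishes near the identity. Suppose that $e\cup u=\delta b$ with $b$ continuous near the identity. Then $w:=b|_K+2\,\lambda\cup\phi_1\cup\phi_2$ is a $3$-cocycle on the abelian group $K$. Its alternating sum $\op{Alt}(w)$ over all permutations of the arguments is additive in each argument, since it is the evaluation of $w$ on a Pontryagin product \cite[Sections V.5 and V.6]{Brown}. For a torsion element $x\neq1$ of $K$ close to $1$ we thus get
 \[
  0=\op{Alt}(w)(x,y,z)=\op{Alt}(b)(x,y,z)+2\lambda(x)\,\alpha(y,z).
 \]
 As $\lambda(x)\neq0$, the map $\alpha$ is continuous near $(1,1)$. For $z$ close to $1$, the homomorphism $\alpha(\,\cdot\,,z)\from K\to\R$ is then continuous and hence zero. These $z$ generate $K$, so $\alpha=0$, a contradiction.
\end{example}

\end{document}
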